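\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\step}{\mathrm{step}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Cube Root Lower Bounds for the Fluctuations of ASEP$(q,j)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $j\geq 1$, the process ASEP$(q,j)$ has a self--duality, but it has no homogeneous product stationary measure and no known exact solution. We prove that it nevertheless fluctuates at least on the Kardar--Parisi--Zhang scale at fixed asymmetry. For each $j\geq 1$ there is a $q_0<1$ such that, for every fixed $q\in(q_0,1)$ and step initial conditions, the maximal deviation of the height function from its mean in the bulk of the rarefaction fan is at least of order $t^{1/3}$. We also show that the variance of the height increments, averaged over position, is proportional to their length, with a constant close to that of the symmetric process. For every $q\in(0,1)$ and product initial conditions, the variance of a second--class particle, averaged over the density, is at least of order $t^{4/3}$.

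The main proof uses the multi--species ASEP$(q,j)$. It combines an exact covariance identity, obtained by sweeping a lattice dislocation through the system, with a Harnack inequality for three second--class particles.
\end{abstract}

\section{Introduction}

This paper proves lower bounds with the KPZ exponents for ASEP$(q,j)$, with the asymmetry held fixed as time goes to infinity. We start with the work that leads to this question.

The height function of ASEP fluctuates on the scale $t^{1/3}$, and a second--class particle fluctuates on the scale $t^{2/3}$. One approach to these facts is through exact formulas \cite{Joh,TW,BCS}, and it now reaches the full multi--species scaling limit \cite{ACH}. A second approach uses couplings or resolvent estimates \cite{BS,BKS,LQSY,QV}. It needs no formulas, but it starts from an explicit product stationary measure.

Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS} constructed ASEP$(q,j)$, in which a site holds up to $2j$ particles, from the spin $j$ representation of $\mathcal{U}_q(\mathfrak{sl}_2)$. Kuan \cite{K} constructed its multi--species version from $\mathcal{U}_q(\mathfrak{gl}_n)$. Both processes are self--dual, and the role of duality in the analysis of long--time fluctuations is a stated motivation for both papers. For $j\geq 1$, however, neither approach applies. There is no homogeneous product stationary measure \cite[Theorem 3.1]{CGRS}, and no solution of the dual many--particle system is known. What is available is the first $q$--exponential moment of the current \cite{CGRS}, the hydrodynamic limit with an unknown flux \cite{BGRS}, and convergence to the KPZ equation when $1-q$ is of order $t^{-1/4}$ \cite{CST}. We know of no published lower bound of KPZ order at fixed $q$.

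It is natural to expect that ASEP$(q,j)$ has the same exponents as ASEP. We prove the lower bound in two settings. The main result concerns the deterministic step initial condition, where all the randomness has to be produced by the dynamics. It holds for every $q$ in an interval $(q_0,1)$ which does not depend on $t$. The second result holds for all $q\in(0,1)$ and is much easier, because it draws on the randomness of a product initial condition.

Here is the idea of the main proof. If the stationary measure were a product measure, the height increment over $r$ sites would have variance of order $r$, and this fact is what forces the exponent $1/3$. We recover it without knowing the stationary measure. The growth of the variance in $r$ is written exactly as a sum over \emph{forks}: places where three nearby second--class particles are sent to the left of, between, and to the right of two observation points. The total weight of the forks stays of order one as $t\to\infty$. An error of size $1-q$ made at each fork therefore does not accumulate in time.

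Several ingredients have precedents. For the KPZ equation, Gu and Quastel \cite{GQ} used Gaussian integration by parts to localize a height covariance at the points where two polymers meet; see also \cite{GQX}. Our identity is a lattice counterpart of theirs. The use of labels on second--class particles comes from \cite{BS}, and the description of the labels by Mallows shuffles comes from the Hecke algebra picture of \cite{Buf}. Lemma \ref{LocEq} is a weighted form of the one--block estimate of \cite{GPV}.

Section \ref{Desc} defines the process and states the results. Section \ref{Second} collects the tools concerning second--class particles. Section \ref{Constr} constructs the covariance identity, and Section \ref{Proofs} proves the theorems.

\section{Description of Model and Statement of Results}\label{Desc}

Throughout, let
$$
K=2j,\qquad \tau=q^2\in(0,1),\qquad \eps=1-\tau,\qquad \{n\}=1+\tau+\dots+\tau^{n-1}.
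$$
Every site of $\Z$ carries $K$ particles, with holes counted as the lightest class. The particles at a site are ranked $1,\dots,K$ from heaviest to lightest.

\begin{definition}\label{Def}
For each bond $x=(x,x+1)$ and each $a,b\in\{1,\dots,K\}$ there is a right clock of rate $\tau^{a-1+K-b}$ and a left clock of rate $\tau^{a+K-b}$. All clocks are independent Poisson processes. A ring picks the particle of rank $a$ at $x$ and the particle of rank $b$ at $x+1$. A right clock puts the heavier of the two at $x+1$, and a left clock puts the heavier at $x$.
\end{definition}

Summing over ranks gives the generator of \cite[Definition 2.1]{K}, up to a factor $q^{-1}$ in the unit of time. Merging consecutive classes commutes with the construction. With one species, let $\eta_x$ be the number of particles at $x$. The process is then ASEP$(q,j)$, with jump rates
$$
x\to x+1:\ \{\eta_x\}\{K-\eta_{x+1}\},\qquad\quad x+1\to x:\ \tau^{1+\eta_x+K-\eta_{x+1}}\{K-\eta_x\}\{\eta_{x+1}\}.
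$$
Its generator is denoted by $\Lg$. The generator at $\tau=1$ is denoted by $\Lg_1$. It preserves the product measures with Binomial$(K,\rho/K)$ marginals, whose variance is
$$
\chi(\rho)=\rho-\rho^2/K .
$$

The \emph{step} initial condition is $\eta_x=K$ for $x\leq0$ and $\eta_x=0$ for $x>0$. For this initial condition set
$$
h_t(x)=\sum_{y>x}\eta_y(t),\qquad \rho_t(x)=\E\,\eta_x(t).
$$
By attractiveness, $\rho_t(x)$ is non--increasing in $x$.

\begin{definition}
An interval $I\subset\Z$ is a $\delta$--bulk interval at time $t$ if $|I|\geq\delta\eps t$ and $\delta\leq\rho_t(x)\leq K-\delta$ for all $x\in I$. Its middle third is denoted by $I^\circ$, and
$$
M=M(I,t)=\Big(\E\max_{x\in I}\big|h_t(x)-\E h_t(x)\big|^2\Big)^{1/2}.
$$
\end{definition}

\begin{theorem}\label{Main}
Let $j\geq1$ and $\delta,\kappa>0$. There exist $q_0<1$ and $R_0$ such that, for each $q\in(q_0,1)$, there is a $c>0$ for which the following statements hold for all $t\geq1/c$.

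(a) For every $\delta$--bulk interval $I$ and every integer $R$ with $R_0\leq R\leq ct/(1+M)$,
$$
\left|\frac1{|I^\circ|}\sum_{A\in I^\circ}\left(\frac{\Var\big(h_t(A+R)-h_t(A)\big)}{R}-\chi(\rho_t(A))\right)\right|\leq\kappa .
$$

(b) For every $\delta$--bulk interval $I$,
$$
M\geq c\,t^{1/3},\qquad\text{and}\qquad \max_{x\in I}\big\|h_t(x)-\E h_t(x)\big\|_p\geq c\,t^{1/3-1/p}\quad\text{for all }p\geq2 .
$$

(c) If $\delta\leq1/10$, then $[1,K^2\eps t/5]\cap\Z$ is a $\delta$--bulk interval.
\end{theorem}

\textbf{Remarks.} The theorem assumes nothing about the stationary measures or the curvature of the flux. The hydrodynamic limit gives $M=o(t)$, so the range of $R$ in (a) grows with $t$. If $M$ has the predicted order $t^{1/3}$ up to logarithms, that range reaches the correlation length $t^{2/3}$ up to logarithms.

Now let $q\in(0,1)$ be arbitrary. Give each site $K$ slots, and fill the slots independently with probability $\rho/K$. Replace the content of one slot at the origin by a second--class particle, and let $X_t$ be its position at time $t$.

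\begin{theorem}\label{Product}
For every $j\geq1/2$ and $q\in(0,1)$ there is a $c>0$ such that, for $t\geq1/c$,
$$
\int_0^{K}\big(\Var_\rho X_t\big)^{3/4}\,d\rho\geq ct,\qquad\text{and hence}\qquad \int_0^K\Var_\rho X_t\,d\rho\geq c\,t^{4/3}.
$$
\end{theorem}

\textbf{Remarks.} The exponents in both theorems are the predicted ones, but only lower bounds are proved here. Theorem \ref{Main} does not cover small $q$. Its sharp form concerns the maximal deviation and high moments, and we do not obtain the bound $t^{2/3}$ for the one--point variance.

\section{Second--Class Particles}\label{Second}

The proof of Theorem \ref{Main} has four steps.
\begin{itemize}
\item Show that the probability of a fork depends only weakly on the surrounding configuration.
\item Move a dislocation across the lattice at an intermediate time $s$, and record the area swept out by the pair of final heights. The derivative of this area in $s$ is a sum over forks.
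\item Evaluate the area at $s=0$ and $s=t$. The difference is an increment of the variance.
\item Use four different dislocations to eliminate the unknown statistics of the particles near a fork.
\end{itemize}
This section carries out the first step.

\subsection{Basic properties}
Until Section \ref{ProdProof}, all configurations are full far to the left and empty far to the right. We identify a configuration with its height function $h(x)=\sum_{y>x}\eta_y$. All processes use the same clocks.

A ring $e$ at the bond $x$ changes only $h(x)$, by at most one. The map $h\mapsto eh$ preserves order and commutes with adding constants, so it does not increase the distance $\sup_x|h(x)-h'(x)|$. A change in the configuration spreads only along a sequence of rings at adjacent bonds. In a fixed time, the probability that it travels a distance $d$ decays faster than exponentially in $d$. This justifies all the infinite sums and differentiations below.

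The one--particle duality of \cite{CGRS,K} is the identity
$$
\Lg\,\tau^{h(x)}=\{K\}\big(\tau^{h(x-1)}+\tau^K\tau^{h(x+1)}-(1+\tau^K)\tau^{h(x)}\big),
$$
which can be checked directly from the rates. Let $S_t$ be a random walk started at $0$, with left jump rate $\{K\}$ and right jump rate $\tau^K\{K\}$. Then
\begin{equation}\label{Dual}
\E\,\tau^{h_t(x)}=\E\,\tau^{h_0(x+S_t)},\qquad \E\lambda^{S_t}=\exp\big(t\{K\}(\lambda^{-1}+\tau^K\lambda-1-\tau^K)\big).
\end{equation}

\subsection{Shuffles}
Fix a range of consecutive classes which contains finitely many particles. Call these the \emph{middle} particles, and index their positions from left to right. A \emph{shuffle} on an interval of indices rearranges the classes there at random, with probability proportional to $\tau^{\mathrm{inv}}$. Here $\mathrm{inv}$ is the number of pairs in which a heavier particle lies to the left of a lighter one.

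Let $\mathcal H$ record the process with the middle classes merged. Let it also record, for each bond, the times at which a ring picks a middle particle at its left site, at its right site, or at both.

\begin{lemma}\label{Shuffle}
Given $\mathcal H$, the classes of the middle particles evolve by a sequence of independent shuffles determined by $\mathcal H$. Each shuffle acts either on all the middle particles at one site, or on two middle particles picked by the same ring.
\end{lemma}
\begin{proof}
Suppose a ring at the bond $x$ picks a middle particle at $x$. It picks the $a$--th heaviest of them with probability proportional to $\tau^{a-1}$, which is the law of the rightmost entry after a shuffle of that site. In the same way, the middle particle picked at $x+1$ is the leftmost entry after a shuffle. The merged process does not depend on these choices. If both picked particles are middle particles, the merged process does not move. The right and left clocks have rates in the ratio $1:\tau$, so together they shuffle the picked pair.
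\end{proof}

\subsection{Forks}
Fix sites $A<B$ and a time $u\geq0$. For a configuration $\beta$ and a site $x$ with $\beta_x<K$, the processes started from $\beta+\delta_x$ and from $\beta$ differ by one second--class particle. Let $Y(x)$ be its position at time $u$. Since the dynamics preserves the order of height functions, $Y(x)$ is non--decreasing in $x$.

For a triple $T=(x_1<x_2<x_3)$ of sites which are not full, define the \emph{fork probability}
$$
g_u(\beta;T)=\P\big(Y(x_1)\leq A<Y(x_2)\leq B<Y(x_3)\big).
$$

There is a second description. Add three second--class particles to $\beta$ simultaneously at the sites of $T$, and call them \emph{marked}. Say that two of them \emph{collide} if they occupy the same site or are picked by the same ring. Up to the first collision the marked particles follow the three trajectories above, and at a collision two of those trajectories coalesce. So $g_u(\beta;T)$ is the probability of the event
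$$
E=\{\text{no collision occurs, and the marked particles end in }(-\infty,A],\ (A,B],\ (B,\infty)\}.
$$
The same reasoning applies to the three discrepancies obtained by \emph{removing} one particle at a site of $T$ from $\beta+\delta_{x_1}+\delta_{x_2}+\delta_{x_3}$. Their fork probability is also $g_u(\beta;T)$.

\begin{lemma}\label{Gauge}
Whenever the fork probabilities involved are defined:

(a) Adding one particle to $\beta$ multiplies $g_u(\beta;T)$ by a factor in $[\tau^2,\tau^{-2}]$.

(b) None of the following operations decreases $g_u(\beta;T)$: adding a particle to the left of $x_1$; removing a particle to the right of $x_3$; moving a particle one step to the right within $(-\infty,x_1)$ or within $(x_3,\infty)$.
\end{lemma}
\begin{proof}
Add a fourth middle particle $z$ at a site $y$. If $z$ is heavier than the marked particles, then $\P(E)=g_u(\beta+\delta_y;T)$. If $z$ is lighter, then $\P(E)=g_u(\beta;T)$. The law of $\mathcal H$ is the same in both cases, so we compare the probabilities of $E$ given $\mathcal H$.

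On $E$, no shuffle contains two marked particles. So every shuffle acts on a pair of indices $(i,i+1)$, one of which carries $z$. Let $i_1,\dots,i_n$ be the successive values of $i$. Number the three regions in the definition of $E$ by $0,1,2$, and let $k$ be the one which contains two middle particles at time $u$. On $E$, the particle $z$ ends at index $k+1$ or $k+2$. Put $i_{n+1}=k+1$. For an $\mathcal H$ compatible with $E$, the event $E$ then says that $z$ starts in $\{i_1,i_1+1\}$, and that it lies in $\{i_{l+1},i_{l+1}+1\}$ after the $l$--th shuffle, for every $l$.

If $i_{l+1}=i_l$ this is no constraint, and if $|i_{l+1}-i_l|>1$ it is impossible. If $i_{l+1}=i_l+1$, the shuffle must put $z$ on the right. This has probability $1/(1+\tau)$ for a heavy $z$ and $\tau/(1+\tau)$ for a light one. If $i_{l+1}=i_l-1$, these two values are exchanged. The ratios telescope, so
$$
\P_{\rm heavy}(E\mid\mathcal H)=\tau^{\,i_1-1-k}\;\P_{\rm light}(E\mid\mathcal H).
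$$
This proves (a).

If $y<x_1$ then $i_1=1$ on $E$, and if $y>x_3$ then $i_1=3$. Therefore
$$
g_u(\beta+\delta_y;T)=\E\big[1_E\,\tau^{-k(y)}\big]\quad (y<x_1),\qquad g_u(\beta+\delta_y;T)=\E\big[1_E\,\tau^{2-k(y)}\big]\quad(y>x_3),
$$
where $k(y)$ is the final region of a light particle started at $y$. A light particle does not influence $E$. It is a second--class particle relative to $\beta$ together with the marked particles, so $k(y)$ is non--decreasing in $y$. This proves (b).
\end{proof}

A dislocation moves infinitely many particles, so part (a) cannot be applied to it one particle at a time. Part (b) removes this difficulty.

\begin{proposition}\label{Harnack}
If the height functions of $\beta$ and $\beta'$ differ by at most $D$ everywhere, then
$$
g_u(\beta';T)\leq\tau^{-8D-2K(x_3-x_1+1)}\,g_u(\beta;T).
$$
\end{proposition}
\begin{proof}
Form $\beta^*$ from $\beta$ in three steps. Fill the $2D$ holes nearest to $x_1$ on its left. Remove the $2D$ particles nearest to $x_3$ on its right. (If there are fewer, use all of them.) Then copy $\beta'$ on $[x_1,x_3]$. By Lemma \ref{Gauge}(a), $g_u(\beta^*;T)$ is at most the right--hand side of the claim.

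In each interval $[x,x_1)$, the configuration $\beta'$ has at least as many holes as $\beta^*$. In each interval $(x_3,x]$, it has at least as many particles. So $\beta'$ can be turned into $\beta^*$ by filling its farthest surplus holes on the left, removing its farthest surplus particles on the right, and then moving particles to the right. By Lemma \ref{Gauge}(b), $g_u(\beta';T)\leq g_u(\beta^*;T)$.
\end{proof}

From now on $q$ is close to $1$, and the constants in $O(\cdot)$ and $C$ do not depend on $q$, $u$, $t$, $A$ or $B$. For an arbitrary configuration $\eta$, let $\Gamma_u(\eta;T)$ be the fork probability in $\eta$ with the sites of $T$ emptied. For an interval $J$, put $\Gamma_J=\sum_{T\subset J}\Gamma_u(\eta;T)$. For $b<b'$ let
$$
\gamma_{bb'}=\P\big(Y(b)\leq A<Y(b+1),\ \ Y(b')\leq B<Y(b'+1)\big),
$$
computed in $\eta$ with the sites $b,\dots,b'+1$ emptied. In particular, $\gamma_{b,b+1}=\Gamma_u(\eta;(b,b+1,b+2))$.

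Suppose that $T\subset J$, that $|J|$ is bounded, and that the height function of $\beta$ is within a bounded distance of that of $\eta$. Then
\begin{equation}\label{Additive}
g_u(\beta;T)=\sum_{x_1\leq b<x_2\leq b'<x_3}\gamma_{bb'}+O(\eps)\Gamma_J .
\end{equation}
Indeed, if every probability is computed in $\eta$ with $J$ emptied, then \eqref{Additive} is exact because $Y$ is monotone. For $b'>b+1$, the number $\gamma_{bb'}$ is the difference of the fork probabilities of $(b,b+1,b'+1)$ and $(b,b+1,b')$. So Proposition \ref{Harnack} bounds the cost of changing the configuration in every term.

\section{Construction of the Covariance Identity}\label{Constr}

\subsection{Areas}
An \emph{edge} is an ordered pair $(h,h')$ of configurations which differ in the position of one particle. We set $(h',h)=-(h,h')$ and $(h,h)=0$. A \emph{chain} is a real linear combination of edges, and a \emph{cycle} is a chain with zero boundary. A ring $e$ maps the edge $(h,h')$ to the edge $(eh,eh')$, possibly zero, and so it acts on chains.

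Fix $t$. Let $F(h)$ and $G(h)$ be the heights at $A$ and $B$ after time $u$, starting from $h$, minus the constants $\E h_t(A)$ and $\E h_t(B)$ respectively. Define
$$
\omega_u(h,h')=\E\big[F(h)G(h')-F(h')G(h)\big],\qquad a_{bb'}(h,h')=h(b)h'(b')-h'(b)h(b'),
$$
and extend both linearly to chains. On a closed path, $\omega_u$ is twice the expected signed area enclosed by the image of the path under $(F,G)$.

\begin{lemma}\label{Cycle}
Let $Z$ be a cycle with bounded coefficients. Suppose its configurations agree with each other outside an interval $J$ of bounded length, and have heights within a bounded distance of those of $\eta$. Then
$$
\omega_u(Z)=\sum_{b<b'}a_{bb'}(Z)\,\gamma_{bb'}+O(\eps)\Gamma_J .
$$
\end{lemma}
\begin{proof}
We may assume that all the configurations have the same number of particles in $J$. Give each site of $J$ $K$ slots. The arrangements of the particles in the slots are the vertices of a hypersimplex, and the edges of this polytope are the moves of one particle. The cycles in the graph of a polytope are spanned by its two--dimensional faces. For the hypersimplex these are triangles, in which one particle or one hole visits three slots. Moves within a site project to zero. So $Z$ is a combination, with bounded coefficients, of triangles
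$$
(\beta+\delta_{x_1},\ \beta+\delta_{x_2},\ \beta+\delta_{x_3})\qquad\text{or}\qquad(\beta-\delta_{x_1},\ \beta-\delta_{x_2},\ \beta-\delta_{x_3}),\qquad x_1<x_2<x_3 .
$$
On such a triangle $\omega_u=\E[\Delta_{12}F\,\Delta_{23}G-\Delta_{23}F\,\Delta_{12}G]$, where $\Delta_{il}$ is the increment from the $i$--th vertex to the $l$--th. The first product is the indicator of a fork. The second vanishes because $A<B$. Also $a_{bb'}=1\{x_1\leq b<x_2\leq b'<x_3\}$ on the triangle. The claim now follows from \eqref{Additive}.
\end{proof}

\subsection{Dislocations}
Let $(m,k)$ be one of the four pairs
\begin{equation}\label{Pairs}
(1,0),\qquad(1,1),\qquad(1,2),\qquad(2,K).
\end{equation}
Define
$$
\iota_yh(x)=\begin{cases}h(x)+k,&x\leq y,\\ h(x-m),&x>y.\end{cases}
$$
For $m=1$ this inserts a site with $k$ particles after $y$, which is allowed because $K\geq2$. For $m=2$ it inserts two sites, with $K-\eta_y$ and $\eta_y$ particles.

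The functions $\iota_yh$ and $\iota_{y-1}h$ differ only at $y$, by
$$
v_y=h(y-m)-h(y)-k .
$$
Let $\pi_y(h)$ be the path from $\iota_yh$ to $\iota_{y-1}h$ which changes this coordinate in unit steps, and let $\pi(h)=\sum_y\pi_y(h)$. As $y$ decreases from $+\infty$ to $-\infty$, the path $\pi(h)$ leads from $h+k$ to $h(\cdot-m)$. Put
$$
Q(s)=\E\,\omega_{t-s}\big(\pi(h_s)\big),\qquad\quad n_b=\eta_b(K-\eta_{b+1})+\eta_{b+1}(K-\eta_b).
$$

\begin{proposition}\label{Derivative}
With $\eta=\eta(s)$, $u=t-s$ and $J_y=[y-4,y+4]$,
$$
Q'(s)=\sum_b\E\Big[2n_b\,\gamma_{b,b+m}-K(v_b^2+v_{b+1}^2)\,\gamma_{b,b+1}\Big]+O(\eps)\sum_y\E\,\Gamma_{J_y}.
$$
\end{proposition}
\begin{proof}
Let $c_e$ be the rate of the clock $e$. The forward equation for $h_s$ and the backward equation for $\omega_u$ give $Q'(s)=\sum_y\E\,\omega_u(U_y)$, where
$$
U_y=\sum_ec_e\big(\pi_y(eh)-\pi_y(h)\big)-\sum_ec_e\big(e\,\pi_y(h)-\pi_y(h)\big).
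$$
A ring to the left of the dislocation commutes with it. A ring to the right commutes with it after the bond is shifted by $m$. The rates do not depend on the bond, so all the terms far from $y$ cancel in pairs.

Similarly, define
$$
V_y=\sum_ec_e[\iota_yh,\iota_yeh]-\sum_ec_e[\iota_yh,e\,\iota_yh].
$$
Here $[h',h'']$ is the edge from $h'$ to $h''$ if there is one. Otherwise it is a path near $y$, chosen by a fixed translation invariant rule. The far terms again cancel in pairs.

The boundary of $U_y$ equals the boundary of $V_{y-1}-V_y$. Hence $Z_y=U_y+V_y-V_{y-1}$ is a cycle, and it satisfies the hypotheses of Lemma \ref{Cycle} with $J=J_y$. The $V$ terms telescope, so
$$
Q'(s)=\sum_y\E\,\omega_u(Z_y).
$$
Apply Lemma \ref{Cycle}. Since $c_e=1+O(\eps)$, we may then replace every $c_e$ by $1$ in $a_{bb'}(Z_y)$.

It remains to compute $\sum_ya_{bb'}(Z_y)$ when all rates equal $1$. Let $P_{bb'}(h)=a_{bb'}(\pi(h))$. We have $\Lg_1h(b)=K\Delta h(b)$, where $\Delta$ is the discrete Laplacian, and no ring changes two coordinates of the height function. For $b<b'$, it follows that
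$$
\sum_ya_{bb'}(Z_y)=\Lg_1P_{bb'}-K(\Delta_b+\Delta_{b'})P_{bb'} .
$$
Write $H_b=h(b)+k$ and $H^-_b=h(b-m)$. Along $\pi(h)$ the coordinate $b'$ moves before the coordinate $b$. So for $b<b'$, the function $P_{bb'}$ equals
\begin{equation}\label{Ptilde}
\tilde P_{bb'}=2H_bH^-_{b'}-H_bH_{b'}-H^-_bH^-_{b'} .
\end{equation}
On the diagonal, $P_{bb}=0$ while $\tilde P_{bb}=-v_b^2$. The coordinate $h(b)$ jumps at total rate $n_b$, so
$$
\Lg_1\tilde P_{bb'}-K(\Delta_b+\Delta_{b'})\tilde P_{bb'}=2n_b1\{b'=b+m\}\qquad(b<b').
$$
The discrepancy on the diagonal adds $-K(v_b^2+v_{b+1}^2)1\{b'=b+1\}$.
\end{proof}

\section{Fluctuation Bounds}\label{Proofs}

Fix a $\delta$--bulk interval $I$ and an integer $R$ with $40\leq R\leq|I|/4$. Write $B=A+r$, and let $\mathrm{Av}$ denote the average over $A\in I^\circ$ and $20<r\leq R$. Put
$$
\Err=\frac{R(1+M)}{t}.
$$
Constants $C_q$ may depend on $q$, $j$ and $\delta$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $q\to1$, uniformly in $t$, $I$ and $R$. Note that $I\subset[-Ct,Ct]$ and $M\leq Ct$ for large $t$.

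\subsection{The initial time}

\begin{lemma}\label{Source}
For $y\geq1$, add at most $K$ second--class particles to the step configuration at the sites $y$ and $y+1$. Let $p_y$ be the largest possible probability that one of them lies in $I$ at time $t$. Then $\sum_yp_y\leq C_q(1+M)$. The same holds for particles removed from the sites $-y$ and $1-y$.
\end{lemma}
\begin{proof}
Fill the rest of the sites $1,\dots,y+1$ with third--class particles, and regard both new classes as middle particles. Consider the law on their arrangements which is proportional to $\tau^{\mathrm{inv}}$. Every shuffle preserves it. It gives mass at least $1/C_q$ to the initial arrangement, because the second--class particles start among the rightmost $2K$. By Lemma \ref{Shuffle}, the probability that some second--class particle is not among the rightmost $n$ middle particles at time $t$ is at most $C_q\tau^n$.

Let $x$ be the right end of $I$, and let $y'=\min(y,\lfloor|I|/2\rfloor)$. Let $h^{y'}_t$ be the height function started from the step at $y'$. The number of middle particles to the right of $x$ is at least $h_t^{y'}(x)-h_t(x)$. Since $h^{y'}_t(x)$ has the law of $h_t(x-y')$, this difference has mean at least $\delta y'$ and variance at most $4M^2$. Take $n=\lceil\delta y'/2\rceil$ and use Chebyshev's inequality to get
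$$
p_y\leq C_q\big(\min(1,M^2/y'^2)+\tau^{\delta y'/2}\big).
$$
The terms with $y>Ct$ are negligible by the finite speed of propagation. Summing the remaining terms proves the first claim. The second follows from the charge--parity symmetry, which exchanges particles with holes and $x$ with $1-x$.
\end{proof}

A given point lies in $(A,A+r]$ for at most $r$ values of $A$. So if we consider a bounded number of such perturbations for each $y$, then
\begin{equation}\label{Landing}
\mathrm{Av}\sum_y\P\big(\text{a discrepancy of one of them ends in }(A,B]\big)\leq C_q\Err .
\end{equation}
In particular, for each fixed triple $T$,
\begin{equation}\label{ForkZero}
\mathrm{Av}\sum_y\Gamma_t(\step;y+T)\leq C_q\Err .
\end{equation}
To see this, note that a fork sends its central particle into $(A,B]$. If $y+T$ lies in the empty region, apply \eqref{Landing}. If it lies in the full region, use Proposition \ref{Harnack} and the description of forks by removed particles, and then apply \eqref{Landing}. Only boundedly many $y$ remain, and each contributes at most $R/|I^\circ|$.

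\subsection{The two ends of the sweep}
Let $W(A,B)=\Var(h_t(B)-h_t(A))$. Let $\overline W(r)$ be the average of $W(A,A+r)$ over $A\in I^\circ$, and put $w=\overline W(R)/R$. Let $\bar\rho_1$ and $\bar\rho_2$ be the averages of $\rho_t(A)$ and $\rho_t(A)^2$ over $I^\circ$.

\begin{proposition}\label{Ends}
For each pair $(m,k)$ in \eqref{Pairs},
$$
\Big|\mathrm{Av}\big(Q(t)-Q(0)\big)-mw+\big(m^2\bar\rho_2-2mk\bar\rho_1+k^2\big)\Big|\leq C_q\Err+\frac{C(1+w)}{\sqrt R}.
$$
\end{proposition}
\begin{proof}
Put $F_0=h_t(A)-\E h_t(A)+k$ and $F_1=h_t(A-m)-\E h_t(A)$. Define $G_0$ and $G_1$ in the same way at $B$. By \eqref{Ptilde},
$$
Q(t)=\E[2F_0G_1-F_0G_0-F_1G_1].
$$

At $s=0$, let $(F^i,G^i)$ be the values of $(F,G)$ along the path $\pi(\step)$. They start from $(F_0,G_0)$ and end at a pair $(F_*,G_*)$ which has the law of $(F_1,G_1)$. Put
$$
d_i=(G^i-F^i)-(G_0-F_0),\qquad d=(G_*-F_*)-(G_0-F_0).
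$$
Summation by parts gives
\begin{multline*}
\sum_i(F^iG^{i+1}-F^{i+1}G^i)=\tfrac12\big(F_*^2-F_0^2-G_*^2+G_0^2\big)\\
+\big(2F_*+G_0-F_0+\tfrac d2\big)d-\sum_i(d_i+d_{i+1})(F^{i+1}-F^i).
\end{multline*}
We claim that the last two terms contribute at most $C_q\Err$ after taking expectations and averaging.

All configurations on the path have heights within a bounded distance of the step, so $d_i$ and $F^i-F_0$ are bounded. The step at $m$ is the step at $0$ with $mK$ second--class particles added, and $|d|$ is the number of them which end in $(A,B]$. Thus $\sum_A|d|\leq mKr$. The factor multiplying $d$ is at most $C(1+\max_I|h_t-\E h_t|)$. This handles the first term.

For the step configuration, $v_y\leq0$ when $y\geq1$ and $v_y\geq0$ when $y\leq0$. So $F^i$ first decreases and then increases, and $\sum_i|F^{i+1}-F^i|\leq C$. The configurations in the first part of the path are the step with at most $K$ particles added at two adjacent sites. Those in the second part are the step at $m$ with at most $K$ particles removed from two adjacent sites. So all the $d_i$ vanish unless $d\neq0$ or one of these discrepancies ends in $(A,B]$. The bound \eqref{Landing} handles the second term.

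Up to these errors,
$$
Q(t)-Q(0)=\E\Big[\tfrac12(F_0-G_0)^2+\tfrac12(F_1-G_1)^2-(F_0-G_1)^2\Big]+\E\big[F_0^2-F_1^2+G_1^2-G_0^2\big].
$$
Let $V(x)=\Var\,h_t(x)-\Var\,h_t(x-m)$, $\alpha=\E F_1$ and $\alpha'=\E G_1$. The right--hand side equals
$$
\tfrac12W(A,B)+\tfrac12W(A-m,B-m)-W(A,B-m)+V(A)-V(B)-(\alpha'-k)^2+O(|\alpha-\alpha'|).
$$
Now average over $A$. Since $\rho_t$ is monotone, $\alpha$ and $\alpha'$ can be replaced by $m\rho_t(A)$ at a cost $C_qR/t$. Since $|V|\leq C(1+M)$ and $V(A)-V(A+r)$ telescopes in $A$, the $V$ terms contribute at most $C_q\Err$. Since $W\leq CRM$ here, the $W$ terms equal $\overline W(r)-\overline W(r-m)$ up to $C_q\Err$.

Finally, average over $r$. The sum telescopes, and $|\overline W(R)^{1/2}-\overline W(R-1)^{1/2}|\leq K$. The result is $mw+O((1+w)/\sqrt R)$.
\end{proof}

\subsection{The configuration near a fork}
For a local function $f$ and a triple $T$, define
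$$
\av{f}_T=\mathrm{Av}\int_0^t\sum_y\E\Big[f(\eta_{y+\cdot}(s))\,\Gamma_{t-s}(\eta(s);y+T)\Big]ds .
$$
Define $\av{f}_1$ and $\av{f}_2$ in the same way, with $\gamma_{y,y+1}$ and $\gamma_{y,y+2}$ in place of $\Gamma$. Thus $\av f_1=\av f_{(0,1,2)}$. These numbers are finite. Write
$$
X\approx X'\qquad\text{if}\qquad|X-X'|\leq o(1)\av{1}_1+C_q\Err .
$$
Write $T'\sim T$ if $T'$ is a triple of distinct sites obtained by moving one point of $T$ by one step. Only finitely many $f$ and $T$ will be used, and all triples will have $x_3-x_1<20$.

\begin{lemma}\label{Shapes}
We have $\av{1}_T\leq C\av1_1+C_q\Err$, and
$$
K\sum_{T'\sim T}\av f_{T'}-6K\av f_T\approx\av{\Lg_1f}_T .
$$
\end{lemma}
\begin{proof}
Apply the backward equation to the configuration together with the three marked particles. A ring which does not touch $T$ commutes with emptying the sites of $T$. For the finitely many other clocks, Proposition \ref{Harnack} lets us ignore the change in the configuration at a relative cost $O(\eps)$.

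A marked particle at an otherwise empty site $x$ moves to the right in two ways. A right clock can exchange it with a hole, or a left clock can exchange it with a particle. Each rank at $x+1$ allows exactly one of these, unless it carries another marked particle, in which case there is a collision. So the marked particles jump in each direction at rate $K+O(\eps)$, and the fork probability drops to zero when two of them meet. Hence
$$
\partial_u\Gamma_u(T)=\Lg\Gamma_u(T)+K\sum_{T'\sim T}\Gamma_u(T')-6K\Gamma_u(T)+O(\eps)\Big(\Gamma_u(T)+\sum_{T'\sim T}\Gamma_u(T')\Big).
$$
Proposition \ref{Harnack} also gives $\Lg(f\Gamma)-f\Lg\Gamma=(\Lg_1f)\Gamma+O(\eps)\Gamma$.

Differentiate the integrand of $\av f_T$ in $s$, and then integrate over $[0,t]$. The boundary term at $s=t$ vanishes because $r>20$. The one at $s=0$ is bounded by \eqref{ForkZero}. This gives the second claim, with the error
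$$
O(\eps)\Big(\av1_T+\sum_{T'\sim T}\av1_{T'}\Big)+C_q\Err .
$$
Taking $f=1$ shows that $\av1_{T'}\leq C\av1_T+C_q\Err$ for $T'\sim T$. Induction from $T=(0,1,2)$ proves the first claim, and the first claim puts the error in the stated form.
\end{proof}

\begin{lemma}\label{LocEq}
Let $f$ be a local polynomial of degree at most two which has mean zero under every Binomial product measure. Then $\av f_T\approx0$.
\end{lemma}
\begin{proof}
The process with generator $\Lg_1$ is the projection of the stirring process on $\Z\times\{1,\dots,K\}$ in which any two slots at adjacent sites are exchanged at rate one. After time $S$, the mean occupations of nearby slots differ by $O(S^{-1/2})$, uniformly in the initial state. The covariance of two distinct slots also tends to zero uniformly. Indeed, by duality for the stirring process \cite[Chapter VIII]{Lig}, it is bounded by
$$
C\int_0^S(1+S-s)^{-1/2}(1+s)^{-1}\,ds .
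$$
Here the first factor bounds the probability that the two dual particles are adjacent, and the second bounds the squared gradient of the mean. It follows that $\sup|e^{S\Lg_1}f|\to0$ as $S\to\infty$.

Fix $S$ and $L$, and consider a site $y$ and a time $s\geq S$. Let $N$ be the number of rings in $[y-L,y+L]\times[s-S,s]$. Let $\mathcal F$ be generated by all the other rings, and let $\xi$ be the configuration obtained at time $s$ when these $N$ rings are erased. Then $\xi$ is $\mathcal F$--measurable, and $N$ is independent of $\mathcal F$. The heights of $\xi$ and $\eta(s)$ differ by at most $N$. By Proposition \ref{Harnack},
$$
\tau^{C(N+1)}\,\Gamma_{t-s}(\xi;y+T)\leq\Gamma_{t-s}(\eta(s);y+T)\leq\tau^{-C(N+1)}\,\Gamma_{t-s}(\xi;y+T).
$$
For fixed $S$ and $L$, we may therefore replace $\Gamma(\eta(s))$ by $\Gamma(\xi)$ in the integrand at a cost $o(1)\E\,\Gamma(\eta(s))$.

Next, $\E[f(\eta_{y+\cdot}(s))\mid\mathcal F]$ differs from $e^{S\Lg_1}f(\eta_{y+\cdot}(s-S))$ by two errors. The first is $O(\eps LS)$, and comes from coupling the rings in the box with rings of rate one. The second is bounded by a constant times the probability that a sequence of rings links the boundary of the box to the support of $f$. Choosing $S$ large, then $L$ large, and then $\eps$ small, the times $s\geq S$ contribute $o(1)\av1_T$.

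For $s<S$, the heights of $\eta(s)$ differ from those of the step by at most the number of rings at the bond $0$. So $\E\,\Gamma_{t-s}(\eta(s);y+T)\leq C_q\Gamma_{t-s}(\step;y+T)$. Moreover $\Gamma_{t-s}(\step;y+T)\leq e^{CS}\Gamma_t(\step;y+T)$, since nothing moves during $[0,s]$ if there is no ring at the bond $0$ or next to $y+T$. These times therefore contribute at most $C_q\Err$ by \eqref{ForkZero}.
\end{proof}

Define
$$
\mu_0=2K\av1_1,\qquad\mu_1=2K\av{\eta_0}_1,\qquad\mu_2=2K\av{\eta_0\eta_1}_1 .
$$

\begin{proposition}\label{Moments}
Let $f$ be a local polynomial of degree at most two whose Binomial mean at density $\rho$ is $f_0+f_1\rho+f_2\rho^2$. Then
$$
2K\av f_m\approx m\,(f_0\mu_0+f_1\mu_1+f_2\mu_2),\qquad m=1,2 .
$$
\end{proposition}
\begin{proof}
The case $m=1$ follows from Lemma \ref{LocEq}. By \eqref{Additive}, $\av f_2\approx\av f_{(0,1,3)}-\av f_1$. So Lemma \ref{LocEq} also applies to $\av\cdot_2$, and in particular translating $f$ does not change $\av f_2$ up to $\approx$. Using \eqref{Additive} once more, $\av f_{(-1,1,2)}\approx\av f_1+\av f_2$.

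The polynomial $\Lg_1f$ has degree at most two and Binomial mean zero. Lemmas \ref{Shapes} and \ref{LocEq} with $T=(0,1,2)$ now give $2(\av f_1+\av f_2)\approx6\av f_1$. That is, $\av f_2\approx2\av f_1$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
(a) The Binomial means of $n_b$ and $v_b^2$ are $2K\chi(\rho)$ and $m\chi(\rho)+(m\rho-k)^2$. Integrate Proposition \ref{Derivative} over $s$, and use Lemma \ref{Shapes} and Proposition \ref{Moments}. With $X=\mu_1-\mu_2/K$, this gives
$$
\mathrm{Av}\big(Q(t)-Q(0)\big)\approx mX-\big(m^2\mu_2-2mk\mu_1+k^2\mu_0\big).
$$
Comparing with Proposition \ref{Ends}, we obtain for each pair in \eqref{Pairs}
\begin{equation}\label{System}
\big|m(w-X)+m^2(\mu_2-\bar\rho_2)-2mk(\mu_1-\bar\rho_1)+k^2(\mu_0-1)\big|\leq\theta,
\end{equation}
where
$$
\theta=o(1)\mu_0+C_q\Err+C(1+w)/\sqrt R .
$$

The three pairs with $m=1$ show that $\mu_0-1$, $\mu_1-\bar\rho_1$ and $(w-X)+(\mu_2-\bar\rho_2)$ are all $O(\theta)$. The pair $(2,K)$ then shows that $2(w-X)+4(\mu_2-\bar\rho_2)=O(\theta)$. So $w-X$ and $\mu_2-\bar\rho_2$ are separately $O(\theta)$. Therefore
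$$
|\mu_0-1|+\big|w-(\bar\rho_1-\bar\rho_2/K)\big|\leq C\theta .
$$
If $q$ is close to $1$ and $R$ is large, the multiples of $\mu_0$ and $w$ in $\theta$ can be absorbed into the left--hand side. Hence
$$
\big|w-(\bar\rho_1-\bar\rho_2/K)\big|\leq o(1)+C/\sqrt R+C_q\,R(1+M)/t .
$$
Choose $q_0$ and $R_0$ so that each of the first two terms is at most $\kappa/3$. Then choose $c$ so that $R\leq ct/(1+M)$ makes the third term at most $\kappa/3$ and also ensures $R\leq|I|/4$.

(b) We may assume $\kappa\leq\chi(\delta)/2$. Take $R=\lfloor ct/(1+M)\rfloor$. If $R<R_0$, then $M$ is of order $t$. Otherwise (a) gives
$$
4M^2\geq\overline W(R)\geq R\,\chi(\delta)/2,
$$
so $M^2(1+M)$ is at least a constant multiple of $t$. The bound on moments follows from $M\leq|I|^{1/p}\max_{x\in I}\|h_t(x)-\E h_t(x)\|_p$ and $|I|\leq Ct$.

(c) The step satisfies $h_0(y)\geq-Ky/2$. By \eqref{Dual} with $\lambda=\tau^{-K/2}$ and Jensen's inequality,
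$$
\sum_{x>0}\rho_t(x)=\E h_t(0)\geq\frac{\{K\}(1-\tau^{K/2})^2}{\log(1/\tau)}\,t\geq0.24\,K^3\eps t
$$
for $q$ close to $1$. Also by \eqref{Dual}, $\P(h_t(x)\geq1)\leq\P(x+S_t<0)/\eps$. The drift of $S_t$ is at most $K^2\eps$ in absolute value. So the sites $x>2K^2\eps t$ contribute an amount which tends to zero as $t\to\infty$.

Charge--parity symmetry gives $\rho_t(x)+\rho_t(1-x)=K$, so $\rho_t(x)\leq K/2$ for $x\geq1$. The sites in $[1,2K^2\eps t]$ with $\rho_t(x)<K/20$ contribute at most $0.1\,K^3\eps t$. Hence at least $K^2\eps t/5$ positive sites have $\rho_t(x)\geq K/20\geq1/10$. Since $\rho_t$ is monotone, these are the first ones. \qed

\medskip
\textbf{Remark.} Closeness of $q$ to $1$ enters through Proposition \ref{Harnack}, which makes the four dislocations see almost the same forks, and through the comparison with $\Lg_1$. The exact identity $Q'(s)=\sum_y\E\,\omega_{t-s}(Z_y)$ and Proposition \ref{Harnack} hold for every $q\in(0,1)$. For small $q$ the cycles $Z_y$ contribute with both signs, and we do not know how to rule out a cancellation.

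\subsection{Proof of Theorem \ref{Product}}\label{ProdProof}
In this subsection all constants may depend on $q$ and $j$. Put $p=\rho/K$, and let $\zeta_i$ be the initial occupation of the slot $i$. Let $N(x)$ be the net current across the bond $x$ up to time $t$. Its mean $\phi(p)$ does not depend on $x$.

First we show that $\phi$ is far from linear. The jump rates give $|\phi(p)|\leq Ct\min(p,1-p)$. Normalize heights by $h_0(0)=0$, so that $h_t(0)=N(0)$. Then \eqref{Dual} gives
$$
\E\tau^{N(0)}\leq\E\lambda_1^{S_t}+\E\lambda_2^{S_t},\qquad\lambda_1=1/\E\tau^{\eta_0},\quad\lambda_2=\E\tau^{-\eta_0}.
$$
For $p=1/2$, both $\lambda_1$ and $\lambda_2$ lie in $(1,\tau^{-K})$, so the right--hand side decays exponentially in $t$. By Jensen's inequality, $\phi(1/2)\geq ct$ for large $t$. Hence there is a $p_0>0$ such that
\begin{equation}\label{Nonlinear}
\int_{p_0}^{1-p_0}|\phi''(p)|\,dp\geq ct .
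\end{equation}

Next we bound $\phi''$. Fix $p\in[p_0,1-p_0]$. Let $x$ be an integer nearest to $\E X_t$, and put $\sigma^2=1+\Var X_t$. Let $\nabla_i$ be the difference between the values at $\zeta_i=1$ and $\zeta_i=0$. For a slot $i$ at the site $y$, let $X^i$ be the position at time $t$ of the resulting second--class particle. Then $\nabla_iN(x)$ differs by a constant from
$$
f_i=1\{X^i>x\}-1\{y>0\}.
$$
Since $X^i-y$ has the law of $X_t$, we have $\P(f_i\neq0)\leq\min(1,\sigma^2/y^2)$.

Order the slots by increasing $|y|$. Differentiating the product measure twice gives
$$
\phi''(p)=2\sum_i\sum_{i'<i}\E\,\nabla_{i'}f_i=\frac2{p(1-p)}\sum_i\E\Big[f_i\sum_{i'<i}(\zeta_{i'}-p)\Big].
$$
The inner sum has $L^6$ norm at most $C(1+|y|)^{1/2}$. By H\"older's inequality,
$$
|\phi''(p)|\leq C\sum_{y\in\Z}(1+|y|)^{1/2}\min(1,\sigma^2/y^2)^{5/6}\leq C\sigma^{3/2}.
$$
Together with \eqref{Nonlinear}, this proves the first inequality of the theorem. The second follows from Jensen's inequality. \qed

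\end{document}
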